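\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Maximum of a matrix branching random walk]
{Convergence in law of the maximum of a branching random walk
on the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching random walk, products of random matrices,
extremal process, reflection principle}
\subjclass{Primary 60J80; Secondary 60B15, 60G70}

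\begin{document}

\begin{abstract}
We study branching random walks whose particles carry products of invertible
matrices. In the boundary case the largest logarithmic norm in generation $n$
is known up to an error $o(\log n)$. We prove that, after centring, it
converges in law to a randomly shifted Gumbel distribution, and that the point
process of extremal matrices converges as well. No density is required of the
steps. The proof rests on a generalised reflection principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $(g_1,\ldots,g_N)$ be a random finite, possibly empty, family of invertible
real $d\times d$ matrices. Consider a population which starts from one particle
carrying the identity matrix. A particle carrying $G$ has children carrying
$g_1G,\ldots,g_NG$, and every particle uses its own independent copy of the
family. We write $G_v$ for the matrix of a particle $v$, $|v|$ for its
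generation and $\mathcal S$ for the event of survival. Let $|\cdot|$ be the
Euclidean norm and $\|\cdot\|$ the operator norm, and set
$$
\m(s):=\lim_{n\to\infty}\Big(\E\sum_{|v|=n}\|G_v\|^s\Big)^{1/n}.
$$
We work in the boundary case: for some $\alpha>0$,
\begin{equation}\label{eq:boundary}
\m(\alpha)=1\quad\text{and}\quad\m'(\alpha)=0.
\end{equation}
Whenever $\alpha(\log\m)'(\alpha)=\log\m(\alpha)$, this can be arranged by
multiplying all steps by a constant. For a unit vector $\theta$ put
$$
V_v=V_v(\theta):=\alpha\log|G_v\theta|,\qquad
M_n(\theta):=\max_{|v|=n}V_v(\theta),\qquad \max\emptyset=-\infty.
$$

For $d=1$ this is a branching random walk on the line. The correction
$-\frac32\log n$ to its maximum was established in \cite{ABR,HS}, see also
\cite{Mallein}. A\"id\'ekon \cite{Aid} then showed that, in the non-lattice
case,
\begin{equation}\label{eq:aidekon}
\lim_{n\to\infty}\pr\big(M_n+\tfrac32\log n\le y\big)=\E\exp(-\varkappa e^{-y}D),
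\end{equation}
where $\varkappa>0$ and $D$ is the limit of the derivative martingale. Another
proof is in \cite{BDZ}. Madaule \cite{Mad} obtained the convergence of the
extremal process.

For $d\ge2$ the maximum was studied by Grama, Mentemeier and Xiao \cite{GMX1},
who gave conditions under which $M_n(\theta)/\log n\to-3/2$ in probability on
$\mathcal S$. For nonnegative matrices, critical fixed points and martingales
are studied in \cite{KM,GMX2}. As far as we know, both tightness and the
analogue of \eqref{eq:aidekon} have remained open on $GL_d(\R)$. We settle these
questions under the following assumptions, in which
$\mu(\cdot):=\E\#\{i:g_i\in\cdot\,\}$.
\begin{itemize}
\item[(A1)] $d\ge2$, and the semigroup generated by the support of $\mu$ is
strongly irreducible (it preserves no finite union of proper non-zero
subspaces) and proximal (it contains a matrix with a unique, algebraically
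simple eigenvalue of maximal modulus).
\item[(A2)] $\E N<\infty$ and, for some $\delta\in(0,1)$,
$$
\E\Big(\sum_{i=1}^N\|g_i\|^\alpha\max(\|g_i\|,\|g_i^{-1}\|)^\delta\Big)^{1+\delta}<\infty.
$$
\end{itemize}
Let $\X$ be the projective space of $\R^d$. Its points are represented by unit
vectors, and a non-zero vector in the argument of a function on $\X$ stands for
the line it spans. There is a positive continuous function $r$ on $\X$ with
$r(\theta)=\E\sum_i|g_i\theta|^\alpha r(g_i\theta)$, see
Lemma~\ref{lem:spectral}. Define
$$
D_n(\theta):=\sum_{|v|=n}(-V_v)e^{V_v}r(G_v\theta).
$$

\begin{theorem}\label{thm:max}
Assume \eqref{eq:boundary}, {\rm(A1)} and {\rm(A2)}. For every $\theta$ the
sequence $D_n(\theta)$ converges almost surely to a finite limit $D(\theta)$,
which is almost surely positive on $\mathcal S$. There is a constant
$\varkappa\in(0,\infty)$ such that, for every $y\in\R$ and uniformly in
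$\theta$,
\begin{equation}\label{eq:main1}
\lim_{n\to\infty}\pr\big(M_n(\theta)+\tfrac32\log n\le y\big)
=\E\exp\big(-\varkappa e^{-y}D(\theta)\big).
\end{equation}
Moreover, there is a finite random variable $D^*\ge0$ with
$\pr(D^*>0)=\pr(\mathcal S)$ such that
\begin{equation}\label{eq:main2}
\lim_{n\to\infty}\pr\Big(\alpha\max_{|v|=n}\log\|G_v\|+\tfrac32\log n\le y\Big)
=\E\exp\big(-\varkappa e^{-y}D^*\big).
\end{equation}
\end{theorem}

The second result concerns all the extremal matrices together. On $\R^d$, or on
the space of $d\times d$ matrices, let $\K$ be the class of even, bounded,
Lipschitz functions $f\ge0$ which vanish near the origin and are non-decreasing
along every ray from the origin.

\begin{theorem}\label{thm:process}
Assume \eqref{eq:boundary}, {\rm(A1)} and {\rm(A2)}, and identify each matrix
with its negative. The point processes
$$
\cE_n:=\sum_{|v|=n}\delta_{\gamma_nG_v},\qquad\gamma_n:=n^{3/(2\alpha)},
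$$
converge in law, for the vague topology on non-zero matrices, to a point process
$\cE$ whose atoms have rank one. For every $f\in\K$ on $\R^d$ there is
$\varkappa(f)\in[0,\infty)$ such that, for all $t>0$ and all $\theta$,
\begin{equation}\label{eq:main3}
\E\exp\Big(-\int f(tB\theta)\,\cE(dB)\Big)
=\E\exp\big(-\varkappa(f)t^\alpha D(\theta)\big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:max} replaces the error $o(\log n)$ of \cite{GMX1} by a limit
law. The measure $\mu$ may have finite support, and the steps of siblings may be
dependent. On the other hand, (A2) is stronger than the logarithmic moment
conditions of \cite{Aid}, and we do not treat the minimum of $|G_v\theta|$,
which corresponds to negative $\alpha$.

The theorem also has a geometric meaning. A matrix $g\in SL_2(\R)$ moves the
point $i$ of the hyperbolic plane by the distance $2\log\|g\|$. Consider a
branching random walk by such isometries which satisfies (A1) and (A2) for a
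solution $\alpha>0$ of $\alpha(\log\m)'(\alpha)=\log\m(\alpha)$. By
\eqref{eq:main2}, its maximal distance from the starting point, centred by
$\frac2\alpha n\log\m(\alpha)-\frac3\alpha\log n$, converges in law given
$\mathcal S$.

The proofs of \eqref{eq:aidekon} in \cite{Aid,BDZ} need sharp local estimates
for walks below a barrier, which come from fluctuation theory and time reversal.
For matrix products the reversed walk has increments that depend on its whole
future; see \cite{GQX} for the difficulties this causes. We avoid reversal by
using the generalised reflection principle of Denisov, Tarasov and Wachtel
\cite{DTW}, developed further in \cite{DTW2}. For a centred walk $S_n$ with exit
time $\tau$ from $(0,\infty)$, they decompose $\pr(S_n\ge x,\tau>n)$ according
to the time and place of exit. They then subtract the same decomposition of the
vanishing probability $\pr(S_n\le-x,\tau>n)$. Late exits almost cancel in the
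difference, even if the walk is not symmetric.

In our problem the killing comes from a nonlinearity. For functions on
$\X\times\R$ define
\begin{align*}
Tu(\theta,x)&:=1-\E\prod_{i=1}^N\big(1-u(g_i\theta,x-V_i)\big),\qquad 0\le u\le1,\\
PF(\theta,x)&:=\E\sum_{i=1}^Ne^{V_i}F(g_i\theta,x-V_i),
\qquad Qu:=P(e^xu)-e^xTu.
\end{align*}
The tail $u_n(\theta,x)=\pr(M_n(\theta)>x)$ satisfies $u_{n+1}=Tu_n$. Hence
$w_n:=e^xu_n$ satisfies $w_{n+1}=Pw_n-Qu_n$, that is,
\begin{equation}\label{eq:duhamel}
w_n=\sum_{k=0}^nP^{n-k}q_k,\qquad q_0:=w_0,\quad q_k:=-Qu_{k-1}\ \ (k\ge1).
\end{equation}
Thus $w_n$ resembles the density of a killed walk, and $-q_k$ the mass killed at
time $k$. The mirror value $w_n(\theta,-x)\le e^{-x}$ is negligible for large
$x$, so little is lost by passing to
\begin{equation}\label{eq:reflection}
w_n(\theta,x)-w_n(\theta,-x)
=\sum_{k=0}^n\big[P^{n-k}q_k(\theta,x)-P^{n-k}q_k(\theta,-x)\big].
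\end{equation}
Because of the cancellation in the brackets, rough bounds on the unknown
functions $q_k$ yield exact asymptotics for $w_n$ at $x\approx n^{1/5}$.

Several other ideas are borrowed. Comparing with a linear problem on a
half-line, and matching with a travelling wave at a polynomial distance from the
front, come from work on the Fisher--KPP equation \cite{HNRR,NRR}. The link
between the wave and $D(\theta)$ follows \cite{LS}. Treating Laplace functionals
as solutions of the same equation follows \cite{ABK,BD}.

The next section begins with a symmetric scalar example, where
\eqref{eq:reflection} can be analysed by hand. We then prove \eqref{eq:main1} in
general, using smoothing and Fourier transforms, and finally pass from vectors
to matrices.

\section{Proof of the main theorems}

Below, $c$ and $C$ are positive constants which may change from line to line.
All estimates are uniform in $\theta$.

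\subsection{The reflection step in a symmetric scalar case.}
This subsection is only an illustration and is not used later. Let $d=1$ and
suppose that $P^j$ is the convolution with the density $\varphi_j$ of $N(0,j)$.
We take for granted the bounds
$$
|q_k(y)|\le Ce^{-c|y|},\qquad\int(1+y^2)|q_k(y)|\,dy\le C(k+1)^{-7/5},
$$
whose matrix versions are obtained in Lemma~\ref{lem:sources}. For $k<n$ the
$k$th term in \eqref{eq:reflection} equals
$\int q_k(y)[\varphi_{n-k}(x-y)-\varphi_{n-k}(x+y)]dy$. Since
$|\varphi_j'|\le Cj^{-1}$ and $|\varphi_j''|\le Cj^{-3/2}$,
$$
|\varphi_j(x-y)-\varphi_j(x+y)|\le C|y|\min(j^{-1},xj^{-3/2}),\qquad x\ge0.
$$
Take $x=n^{1/5}$. The terms with $k>n/2$ contribute
$O(n^{-7/5}\log n)=o(xn^{-3/2})$. Dominated convergence applies to the remaining
terms and gives
$$
\frac{n^{3/2}}{x}w_n(x)\to\sqrt{\frac2\pi}\sum_{k=0}^\infty\int yq_k(y)\,dy.
$$
Without the reflection, the same bounds would give only $O(n^{-9/10})$ for the
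terms with $k>n/2$, which is much larger than $xn^{-3/2}$.

\subsection{Proof of \eqref{eq:main1} in the general case.}
Equip $\X$ with the metric $\rho(\theta,\theta')=|\theta\wedge\theta'|$, and let
$C^\beta$ be the space of $\beta$-H\"older functions on $\X$. For complex $z$
set
$$
P_zh(\theta):=\E\sum_{i=1}^Ne^{(1+z)V_i}h(g_i\theta).
$$
The next lemma contains everything that we quote about matrix products. It is
the spectral theory of Guivarc'h and Le Page \cite[Theorem~A and Section~3]{GL}
for the probability measure $\mu/\E N$, together with analytic perturbation. See
also \cite{BM,XGL}, in particular for the positivity of $\sigma^2$.

\begin{lemma}\label{lem:spectral}
For every sufficiently small $\beta>0$ there are $z_0>0$ and $\varrho<1$ such
that $P_z$ is an analytic family of bounded operators on $C^\beta$ for
$|\re z|<2z_0$, and the following holds.
\begin{itemize}
\item[(i)] For $|z|\le z_0$ one has
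$P_z^n=\lambda(z)^nr_z\otimes\nu_z+O(\varrho^n)$ in operator norm. Here the
eigenvalue $\lambda(z)$, the eigenfunction $r_z$ and the eigenfunctional $\nu_z$
are analytic in $z$, and $\nu_z(r_z)=1$. For real $z$ they are real, $r_z>0$ and
$\lambda(z)=\m(\alpha(1+z))$. The functional $\nu:=\nu_0$ is a probability
measure.
\item[(ii)] $\sigma^2:=(\log\lambda)''(0)>0$.
\item[(iii)] For real $\xi\ne0$ the spectral radius of $P_{i\xi}$ is less than
one.
\item[(iv)] For all $\theta\ne\theta'$,
$\ \E\sum_{|v|=n}|G_v\theta|^\alpha\rho(G_v\theta,G_v\theta')^\beta
\le C\varrho^n\rho(\theta,\theta')^\beta$.
\end{itemize}
\end{lemma}

Put $r:=r_0$ and $\beta_0:=\min(\alpha,1)/2$, and fix such a
$\beta\le\beta_0/20$. By \eqref{eq:boundary},
$\lambda(z)=1+\sigma^2z^2/2+O(|z|^3)$. After decreasing $z_0$ we have
$1<\lambda(z)\le e^{Cz^2}$ for $0<z\le z_0$, and, for real $|\xi|\le z_0$,
$$
\|P_{i\xi}^j\|\le Ce^{-cj\xi^2},\qquad
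|\lambda(i\xi)^j-e^{-j\sigma^2\xi^2/2}|\le Cj|\xi|^3e^{-cj\xi^2}.
$$
Powers of $j\xi^2$ can be absorbed in the exponential by decreasing $c$. Since
$r_{i\xi}-r=O(|\xi|)$ in $C^\beta$, it follows that
\begin{equation}\label{eq:gauss}
\text{both}\quad\lambda(i\xi)^jr_{i\xi}\quad\text{and}\quad P_{i\xi}^jr
\quad\text{equal}\quad e^{-j\sigma^2\xi^2/2}r+O\big(|\xi|e^{-cj\xi^2}\big).
\end{equation}
We also fix $\eta>0$ with $2\eta\le z_0$, $4\eta\le\delta$ and
$\alpha\eta\le\delta$.

The functions $E_z(\theta,x):=e^{-zx}r_z(\theta)$ satisfy $PE_z=\lambda(z)E_z$.
Differentiating at $z=0$, we see that
$$
\ell:=-\partial_zE_z|_{z=0}=xr(\theta)+O(1)\quad\text{satisfies}\quad P\ell=\ell.
$$
As $Pr=r$, the operator $F\mapsto r^{-1}P(rF)$ defines a Markov chain
$(\Theta_n,Y_n)$ on $\X\times\R$, whose law we denote by $\mathbf P$. We shall
use three of its properties.
\begin{itemize}
\item[(W1)] $\mathbf Ee^{\eta|Y_1-Y_0|}\le C$ for every starting point.
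\item[(W2)] For large $L$, the probability of staying in $(-L,L)$ for $J$ steps
is at most $Ce^{-cJ/L^2}$.
\item[(W3)] $Y_n$ enters $(-\infty,0)$ almost surely.
\end{itemize}
The first holds because $P_{\pm\eta}r$ is bounded. By \eqref{eq:gauss},
$(Y_n-Y_0)/\sqrt n$ converges in law to $N(0,\sigma^2)$, uniformly in the
starting point. Applying this on blocks of length $\lceil L^2\rceil$ gives (W2).
It also shows that the event in (W3) has probability at least $1/2$ from every
starting point, and so probability one by L\'evy's zero--one law.

\begin{lemma}\label{lem:T}
For measurable $u,u':\X\times\R\to[0,1]$,
\begin{equation}\label{eq:compare}
e^x(Tu-Tu')^+\le P\big(e^x(u-u')^+\big),\qquad
0\le Qu\le P(e^xu)\le e^x\E N.
\end{equation}
If $u\le Ke^{-(1-\eta)x}$ everywhere, then
\begin{equation}\label{eq:Q}
Qu(\theta,x)\le CK^{1+\delta}e^{-2\eta x},\qquad x\ge0.
\end{equation}
\end{lemma}

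\begin{proof}
On $[0,1]^N$ the partial derivatives of $1-\prod(1-t_i)$ lie in $[0,1]$. This
gives \eqref{eq:compare}. With $s=\sum t_i$ we have
$s-1+\prod(1-t_i)\le\min(s,s^2)\le s^{1+\delta}$. Therefore
$$
Qu\le K^{1+\delta}e^{x-(1-\eta)(1+\delta)x}\,
\E\Big(\sum_i\|g_i\|^{\alpha(1-\eta)}\Big)^{1+\delta}.
$$
The expectation is finite by (A2), and $(1-\eta)(1+\delta)\ge1+2\eta$.
\end{proof}

We treat the maximum and the Laplace functionals together. Let $f$ be either a
function from $\K$ which vanishes on the unit ball of $\R^d$, or the function
$f_\infty$ which equals $0$ on the closed unit ball and $\infty$ outside it. Put
$U:=1-e^{-f}$ and
\begin{equation}\label{eq:un}
u_n(\theta,x):=1-\E\prod_{|v|=n}\big(1-U(e^{-x/\alpha}G_v\theta)\big),
\qquad w_n:=e^xu_n.
\end{equation}
Then $u_{n+1}=Tu_n$, so \eqref{eq:duhamel} holds. The function $u_n$ is
non-increasing in $x$, and $u_n\le\pr(M_n(\theta)>x)$ with equality for
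$f_\infty$. Let $[f]$ be the least constant such that
\begin{equation}\label{eq:f}
\int e^x\big|U(e^{-x/\alpha}p)-U(e^{-x/\alpha}p')\big|\,dx\le[f]\,|p-p'|^{\beta_0},
\qquad|p|,|p'|\le1.
\end{equation}
For $f_\infty$ the integral equals $\big||p|^\alpha-|p'|^\alpha\big|$, so
$[f_\infty]<\infty$. A function $f\in\K$ is $\beta_0$-H\"older, the integrand
vanishes for $x\ge0$, and $\beta_0<\alpha$. Hence $[tf]\le C_ft$ for all $t>0$.

Apply Doob's inequality to the martingale
$\lambda(z)^{-k}\sum_{|v|=k}e^{(1+z)V_v}r_z(G_v\theta)$ with $z=z_0/\sqrt n$.
This gives
\begin{equation}\label{eq:doob}
e^x\,\pr\Big(\max_{k\le n}M_k(\theta)>x\Big)\le Ce^{-z_0x/\sqrt n},\qquad x\ge0.
\end{equation}
In particular $w_n\le\min(C,e^x)$. The next bound loses a power of $\log n$,
which will do no harm.

\begin{lemma}\label{lem:rough}
For all $n\ge2$ and $x\in\R$, with $C$ independent of $f$,
$$
w_n(\theta,x)\le C(1+|x|)n^{-3/2}\log^6n.
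$$
\end{lemma}

\begin{proof}
Put $a:=\log^2n$. We may assume that $n$ is large and $x>-a$. We compare $w_n$
with the evolution of an odd function:
$$
F_0(\theta,x):=r(\theta)xe^{-x^2/2a^2},\qquad F_k:=P^kF_0.
$$
Clearly $|F_k|\le Ca$. Write
$\widehat F(\theta,\xi)=\int e^{i\xi x}F(\theta,x)dx$. Then
$\widehat{PF}=P_{i\xi}\widehat F$, and so
$\widehat F_k=\sqrt{2\pi}\,i\xi a^3e^{-a^2\xi^2/2}P_{i\xi}^kr$. We invert this,
using \eqref{eq:gauss} for $|\xi|\le z_0$. Since $|P_{i\xi}^kr|\le r$, the range
$|\xi|>z_0$ contributes $O(e^{-ca^2})$. With $t_k:=a^2+\sigma^2k$ we obtain,
uniformly in $x$ and $k\le n$,
\begin{equation}\label{eq:image}
F_k(\theta,x)=a^3t_k^{-3/2}\big(r(\theta)xe^{-x^2/2t_k}+O(1)\big).
\end{equation}
In particular $F_k\ge0$ for $x\in[a/2,a]$.

Start the chain from $(\theta,x)$ and let $\tau:=\min\{k:Y_k\le-a\}$. We stop
the bounded martingale $(F_{n-k}/r)(\Theta_k,Y_k+2a)$ at $\tau\wedge n$. On
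$\{\tau\le n\}$ its final value is nonnegative, unless one of the first $n$
jumps exceeds $a/2$ in modulus. On $\{\tau>n\}$ the final value is nonnegative,
and it is at least $e^{-2}a$ if $Y_n\le0$. By (W1) and \eqref{eq:image},
$$
\mathbf P(\tau>n,Y_n\le0)\le\frac Ca|F_n(\theta,x+2a)|+Cne^{-\eta a/2}
\le Ca^2(a+|x|)n^{-3/2}.
$$
Since $w_{k+1}\le Pw_k$, the sequence $(w_{n-k}/r)(\Theta_k,Y_k)$ is a bounded
submartingale. Stopping it at $\tau\wedge n$ gives
$w_n(\theta,x)\le Ce^{-a}+C\mathbf P(\tau>n,Y_n\le0)$.
\end{proof}

Use this lemma for $|x|\le n^{3/5}$, and \eqref{eq:doob} or $w_n\le e^x$
elsewhere. This yields
\begin{equation}\label{eq:mass}
\sup_\theta\int w_n(\theta,x)\,dx\to0.
\end{equation}

To apply Lemma~\ref{lem:spectral} to the functions $q_k$ we need their
regularity in $\theta$. Set
$$
\|q\|_*:=\sup_\theta\int(1+x^2)|q(\theta,x)|\,dx
+\sup_{\theta\ne\theta'}\int(1+x^2)
\frac{|q(\theta,x)-q(\theta',x)|}{\rho(\theta,\theta')^\beta}\,dx.
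$$

\begin{lemma}\label{lem:sources}
For all $k\ge0$ we have $\|q_k\|_*\le C[f]^{1/20}(k+1)^{-7/5}$, with $C$
independent of $f$.
\end{lemma}

\begin{proof}
As $u_k\le\min(1,Ce^{-x})$, Lemma~\ref{lem:T} gives $|q_k|\le Ce^{-2\eta|x|}$.
For $k\ge3$, Lemma~\ref{lem:rough} and (W1) give
$|q_k|\le Pw_{k-1}\le C(1+|x|)k^{-3/2}\log^6k$. We use the second bound for
$|x|\le\log^2k$ and the first one elsewhere. Then, for all $k\ge0$,
\begin{equation}\label{eq:q1}
\int(1+x^2)^2|q_k(\theta,x)|\,dx\le C(k+1)^{-3/2}\log^{18}(k+2).
\end{equation}

The function $e^{-x}Pw_{k-1}$ is the expectation of a sum, over the children of
the root, of expressions $1-\prod(1-U(e^{-x/\alpha}G_v\theta))$. Each product
runs over the descendants of that child in generation $k$. Since
$q_k=w_k-Pw_{k-1}$ for $k\ge1$ and $q_0=w_0$, it follows from \eqref{eq:un} that
$$
|q_k(\theta,x)-q_k(\theta',x)|
\le2e^x\E\sum_{|v|=k}\big|U(e^{-x/\alpha}G_v\theta)-U(e^{-x/\alpha}G_v\theta')\big|.
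$$
Integrate, shift $x$ by $\alpha\log\|G_v\|$ and apply \eqref{eq:f}. With
$\mathbf e_1,\dots,\mathbf e_d$ the standard basis, we have
$\E\sum_{|v|=k}\|G_v\|^\alpha\le C\sum_jP_0^k1(\mathbf e_j)\le C$. Choosing the
signs of the unit vectors so that $|\theta-\theta'|\le\sqrt2\rho(\theta,\theta')$,
we get
\begin{equation}\label{eq:q2}
\int|q_k(\theta,x)-q_k(\theta',x)|\,dx\le C[f]\rho(\theta,\theta')^{\beta_0},
\qquad\int|q_k(\theta,x)|\,dx\le C[f].
\end{equation}
The second bound is the same computation with the zero vector in place of
$\theta'$. By H\"older's inequality,
$$
\int(1+x^2)|h|\le\Big(\int|h|\Big)^{1/20}\Big(\int(1+x^2)^2|h|\Big)^{19/20}.
$$
The claim follows from \eqref{eq:q1} and \eqref{eq:q2}, because
$\frac32\cdot\frac{19}{20}>\frac75$ and $\beta\le\beta_0/20$.
\end{proof}

We now come to the reflection step. Let $\psi$ be an even probability density
from the Schwartz class with compactly supported Fourier transform. Let
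$\widetilde w_n$ be the convolution of $w_n$ and $\psi$ in the variable $x$.

\begin{lemma}\label{lem:reflection}
There is a number $\varkappa(f)$, independent of $\psi$, such that for all
$n\ge1$ and $x\ge0$
$$
\widetilde w_n(\theta,x)
=\varkappa(f)r(\theta)\frac{x}{n^{3/2}}e^{-x^2/2\sigma^2n}
+O\Big(\frac{x}{n^{19/10}}+\frac{\log(2+x)}{n^{7/5}}\Big).
$$
The implied constant may depend on $f$ and $\psi$. Moreover,
$0\le\varkappa(f)\le C[f]^{1/20}$ with $C$ independent of $f$.
\end{lemma}

\begin{proof}
The mirror term $\widetilde w_n(\theta,-x)$ is $O(n^{-7/5})$. For
$x\le n^{1/20}$ this follows from Lemma~\ref{lem:rough}. For larger $x$ it
follows from $w_n(\theta,y)\le\min(C,e^y)$ and the rapid decay of $\psi$. It is
therefore enough to study the smoothed form of \eqref{eq:reflection},
\begin{equation}\label{eq:sine}
\widetilde w_n(\theta,x)-\widetilde w_n(\theta,-x)
=\frac1\pi\int\widehat\psi(\xi)\sin(\xi x)
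\sum_{k=0}^n\im\big(P_{i\xi}^{n-k}\widehat q_k(\cdot,\xi)\big)(\theta)\,d\xi.
\end{equation}
The $C^\beta$ norm of $\widehat q_k(\cdot,\xi)$ is at most $\|q_k\|_*$. By
Lemma~\ref{lem:spectral}(iii) and continuity, $\|P_{i\xi}^j\|$ decays
exponentially in $j$, uniformly over those $\xi$ in the support of
$\widehat\psi$ with $|\xi|\ge z_0$. Hence these frequencies contribute
$O(n^{-7/5})$ to \eqref{eq:sine}. So does the remainder in
Lemma~\ref{lem:spectral}(i).

We may thus restrict to $|\xi|\le z_0$ and replace
$P_{i\xi}^{n-k}\widehat q_k$ by
$\lambda(i\xi)^{n-k}r_{i\xi}\,\nu_{i\xi}(\widehat q_k)$. By Taylor's formula,
$$
\nu_{i\xi}(\widehat q_k(\cdot,\xi))=A_k+i\xi B_k+O(\xi^2\|q_k\|_*),
$$
where, with $\dot\nu:=\partial_z\nu_z|_{z=0}$,
$$
A_k:=\nu\Big(\int q_k\,dx\Big),\qquad
B_k:=\dot\nu\Big(\int q_k\,dx\Big)+\nu\Big(\int xq_k\,dx\Big).
$$
These numbers are real and bounded in modulus by $C\|q_k\|_*$. Since
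$\nu P_0=\nu$, we have $\sum_{k\le n}A_k=\nu(\int w_n\,dx)$. So \eqref{eq:mass}
implies
\begin{equation}\label{eq:A}
\sum_{k=0}^\infty A_k=0,\qquad\text{whence}\qquad\sum_{k\le n/2}A_k=O(n^{-2/5}).
\end{equation}

Let $R_j$ and $I_j$ be the real and imaginary parts of
$\lambda(i\xi)^jr_{i\xi}(\theta)$. The $k$th term of the sum in \eqref{eq:sine}
has become
\begin{equation}\label{eq:term}
A_kI_{n-k}+\xi B_kR_{n-k}+O\big(\xi^2(k+1)^{-7/5}e^{-c(n-k)\xi^2}\big).
\end{equation}
The quantity $I_j$ measures the asymmetry of the walk and, as in \cite{DTW}, we
need its increments in $j$. We have
$I_{j+1}-I_j=I_j(\re\lambda(i\xi)-1)+R_j\im\lambda(i\xi)$ and
$\im\lambda(i\xi)=O(|\xi|^3)$. Thus \eqref{eq:gauss} gives
\begin{equation}\label{eq:I}
|I_j|\le C|\xi|e^{-cj\xi^2},\qquad|I_{j+1}-I_j|\le C|\xi|^3e^{-cj\xi^2}.
\end{equation}

The sum of \eqref{eq:term} over $k>n/2$ is at most
$Cn^{-7/5}|\xi|\sum_{j\ge0}e^{-cj\xi^2}\le Cn^{-7/5}/|\xi|$ in modulus. Its
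contribution to \eqref{eq:sine} is bounded by
$$
Cn^{-7/5}\int_0^{z_0}\frac{|\sin(\xi x)|}{\xi}\,d\xi\le Cn^{-7/5}\log(2+x).
$$

For $k\le n/2$ we use \eqref{eq:A}, \eqref{eq:I} and
$\sum_{k\le n}k\|q_k\|_*=O(n^{3/5})$ to get
$$
\sum_{k\le n/2}A_kI_{n-k}
=I_n\sum_{k\le n/2}A_k+\sum_{k\le n/2}A_k(I_{n-k}-I_n)
=O\big(n^{-2/5}|\xi|e^{-cn\xi^2}\big).
$$
In the same range, \eqref{eq:gauss} gives
$R_{n-k}=r(\theta)e^{-n\sigma^2\xi^2/2}+O((|\xi|+k\xi^2)e^{-cn\xi^2})$. Put
$B:=\sum_{k\ge0}B_k$, and note that $\widehat\psi(\xi)=1+O(\xi^2)$. The sum of
\eqref{eq:term} over $k\le n/2$, multiplied by $\widehat\psi(\xi)$, then equals
$$
Br(\theta)\xi e^{-n\sigma^2\xi^2/2}+O\big(n^{-2/5}|\xi|e^{-cn\xi^2}\big).
$$
Since $|\sin(\xi x)|\le|\xi|x$, the error contributes $O(xn^{-19/10})$. The main
term can be integrated over $\R$ at an exponentially small cost, and
$$
\frac1\pi\int\xi\sin(\xi x)e^{-n\sigma^2\xi^2/2}\,d\xi
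=\sqrt{\frac2\pi}\frac{x}{\sigma^3n^{3/2}}e^{-x^2/2\sigma^2n}.
$$
This proves the expansion with $\varkappa(f):=\sqrt{2/\pi}\,B/\sigma^3$. The
upper bound on $\varkappa(f)$ follows from Lemma~\ref{lem:sources}. Taking
$x=n^{1/5}$ and using $\widetilde w_n\ge0$ shows that $\varkappa(f)\ge0$.
\end{proof}

The smoothing is removed as in Stone's local limit theorem \cite{Stone}.

\begin{corollary}\label{cor:outer}
Uniformly in $x\in[n^{1/5},3n^{1/5}]$,
$$
w_n(\theta,x)=(\varkappa(f)+o(1))r(\theta)xn^{-3/2}.
$$
\end{corollary}

\begin{proof}
Fix $\eps\in(0,1)$ and rescale $\psi$ so that $\int_{|t|>\eps}\psi\le\eps$. By
Lemma~\ref{lem:reflection}, the stated relation holds for $\widetilde w_n$ on
$[n^{1/5}/4,6n^{1/5}]$. The monotonicity of $u_n$ gives
$$
\widetilde w_n(\theta,x-\eps)\ge(1-\eps)e^{-2\eps}w_n(\theta,x).
$$
As $\eps$ is arbitrary, the upper bound follows, and it holds on
$[n^{1/5}/3,5n^{1/5}]$. Similarly,
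$$
\widetilde w_n(\theta,x+\eps)\le e^{2\eps}w_n(\theta,x)
+\eps\sup_{|t|\le x/2}w_n(\theta,x+\eps-t)+C\int_{|t|>x/2}\psi(t)\,dt.
$$
By the upper bound, the second term is at most $C\eps xn^{-3/2}$ for large $n$,
with $C$ independent of $\eps$. The third term is $o(n^{-3/2})$. This gives the
lower bound.
\end{proof}

We must exclude the possibility that the constant vanishes for the maximum.

\begin{lemma}\label{lem:positive}
The constant $\varkappa:=\varkappa(f_\infty)$ is positive.
\end{lemma}

\begin{proof}
Let $\overline u(\theta,x):=\pr(\sup_{n\ge0}M_n(\theta)>x)$. Then
$\overline u=1$ for $x<0$ and $\overline u=T\overline u$ for $x\ge0$. We first
show that
\begin{equation}\label{eq:sup}
\overline u(\theta,x)\ge ce^{-x},\qquad x\ge0.
\end{equation}
Put $F:=(r+E_\eta)\ind_{\{x\ge-A\}}$. Then
$F\ge r+E_\eta-Ce^{-\eta A}E_{2\eta}$. As $\lambda(\eta)>1$, we can fix $A$ so
large that $PF\ge F+ce^{-\eta x}$ for $x\ge0$.

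Let $\underline u:=\eps e^{-x}F$. For small $\eps$ we have $\underline u\le1$
and, by \eqref{eq:Q},
$$
e^xT\underline u=\eps PF-Q\underline u
\ge\eps F+c\eps e^{-\eta x}-C\eps^{1+\delta}e^{-2\eta x}
\ge e^x\underline u,\qquad x\ge0.
$$
The function $\zeta:=e^x(\underline u-\overline u)^+$ is bounded and vanishes
for $x<0$. By \eqref{eq:compare}, it satisfies $\zeta\le P\zeta$ for $x\ge0$.
Optional stopping and (W3) give $\zeta=0$, which proves \eqref{eq:sup}.

Suppose now that $\varkappa=0$. By monotonicity,
$\widetilde w_n\ge w_n\int_0^\infty e^{-t}\psi(t)dt$. Take
$K:=\lceil x^{3/2}\rceil$. We apply \eqref{eq:doob} to the generations $n\le K$
and Lemma~\ref{lem:reflection} to the later ones. As $x\to\infty$,
$$
e^x\overline u(\theta,x)
\le Ce^{-z_0x/\sqrt K}+CxK^{-9/10}+CK^{-2/5}\log(2+x)\to0.
$$
This contradicts \eqref{eq:sup}.
\end{proof}

We next construct the limiting profile. For $d=1$ the corresponding tail
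behaviour is known under weaker moment conditions, see \cite{BIM}.

\begin{lemma}\label{lem:wave}
The sequence $D_n(\theta)$ converges almost surely to a finite limit
$D(\theta)$, which is almost surely positive on $\mathcal S$. The function
$\Phi(\theta,x):=1-\E\exp(-e^{-x}D(\theta))$ satisfies $T\Phi=\Phi$ and
\begin{equation}\label{eq:tail}
e^x\Phi(\theta,x)=xr(\theta)+O(1),\qquad x\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For large $A$ put $H_\pm:=\ell\pm(Ar-E_\eta)$, so that
$PH_\pm=H_\pm\mp(\lambda(\eta)-1)E_\eta$. Define
$$
\overline\Phi:=\ind_{\{x<0\}}+\min(1,e^{-x}H_+)\ind_{\{x\ge0\}},\qquad
\underline\Phi:=e^{-x}\max(H_-,0)\ind_{\{x\ge0\}}.
$$
With constants independent of $A$ we have, everywhere,
$$
e^x\overline\Phi\le H_++CE_{2\eta},\qquad
e^x\underline\Phi\ge H_--CE_{2\eta},\qquad
\underline\Phi\le Ce^{-(1-\eta)x}.
$$
Moreover, $\overline\Phi<1$ forces $x\ge\log(cA)$, and $\underline\Phi>0$ forces
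$x\ge A-C$. Hence, for $A$ large enough,
$0\le\underline\Phi\le\overline\Phi\le1$ and, by Lemma~\ref{lem:T},
\begin{align*}
e^xT\overline\Phi&\le H_+-ce^{-\eta x}+Ce^{-2\eta x}\le e^x\overline\Phi
&&\text{where }\overline\Phi<1,\\
e^xT\underline\Phi&\ge H_-+ce^{-\eta x}-Ce^{-2\eta x}\ge e^x\underline\Phi
&&\text{where }\underline\Phi>0.
\end{align*}
At the remaining points the inequalities $T\overline\Phi\le\overline\Phi$ and
$T\underline\Phi\ge\underline\Phi$ are trivial. Since $T$ is monotone,
$T^n\underline\Phi$ increases to a fixed point $\Phi\le\overline\Phi$, which
satisfies \eqref{eq:tail}.

It remains to identify $\Phi$. The products
$\prod_{|v|=n}(1-\Phi(G_v\theta,x-V_v))$ form a bounded martingale with mean
$1-\Phi(\theta,x)$. By Lemma~\ref{lem:rough} and the Borel--Cantelli lemma,
$M_n(\theta)\to-\infty$ almost surely. So, by \eqref{eq:tail}, the martingale
equals $\exp(-(1+o(1))e^{-x}D_n(\theta))$. Therefore $D_n(\theta)$ has a limit
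$D(\theta)\in[0,\infty]$, and $\Phi$ has the stated form. The limit is finite
because $\Phi(\theta,x)\to0$ as $x\to\infty$.

By \eqref{eq:tail}, $\pr(D(\theta)>0)\ge c$ for all $\theta$. For any particle
$b$ we have $D(\theta)\ge e^{V_b}D^{(b)}(G_b\theta)$, where $D^{(b)}$ is the
limit built from the descendants of $b$. Thus, whenever generation $k$ is
non-empty, the conditional probability of $\{D(\theta)>0\}$ given the first $k$
generations is at least $c$. By L\'evy's zero--one law, $D(\theta)>0$ almost
surely on $\mathcal S$.
\end{proof}

We can now carry the asymptotics from the distance $n^{1/5}$ back to the front.

\begin{lemma}\label{lem:inner}
Uniformly in $\theta$ and locally uniformly in $y$,
$$
u_n\big(\theta,y-\tfrac32\log n\big)\to1-\E\exp\big(-\varkappa(f)e^{-y}D(\theta)\big).
$$
\end{lemma}

\begin{proof}
Choose $0<\varkappa_-<\varkappa(f)<\varkappa_+$ and set
$$
\Phi_n^\pm(\theta,x):=\Phi\big(\theta,x+\tfrac32\log n-\log\varkappa_\pm\big).
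$$
If $\varkappa(f)=0$, we choose only $\varkappa_+$ and take $\Phi_n^-:=0$. These
functions are fixed points of $T$. Let $L:=n^{1/5}$, $J:=\lfloor\sqrt n\rfloor$
and
$$
\zeta_k:=e^x(u_k-\Phi_n^+)^++e^x(\Phi_n^--u_k)^+,\qquad n-J\le k\le n.
$$
Then $\zeta_k\le\min(e^x,C(1+|x|))$, and $\zeta_{k+1}\le P\zeta_k$ by
\eqref{eq:compare}. For $x\in[L,2L]$, \eqref{eq:tail} gives
$e^x\Phi_n^\pm=(\varkappa_\pm+o(1))r(\theta)xn^{-3/2}$. By
Corollary~\ref{cor:outer}, all the functions $\zeta_k$ vanish on $[L,2L]$ when
$n$ is large.

Start the chain from $(\theta,x)$ with $|x|<L$, and let $\tau$ be the exit time
of $Y$ from $(-L,L)$. Stopping the submartingale
$(\zeta_{n-j}/r)(\Theta_j,Y_j)$ at $\tau\wedge J$, we get
$$
\zeta_n(\theta,x)\le Ce^{-L}+CL\,\mathbf P(\tau>J)
+C\,\mathbf E[Y_\tau;\,Y_\tau>2L,\,\tau\le J].
$$
The second term is at most $CLe^{-cn^{1/10}}$ by (W2). The third term requires a
jump larger than $L$, so it is at most $CJe^{-cL}$ by (W1). Hence
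$\zeta_n(\theta,x)=O(n^{-2})$. At $x=y-\frac32\log n$ this reads
$$
\Phi_n^-(\theta,x)-O(e^{-y}n^{-1/2})\le u_n(\theta,x)
\le\Phi_n^+(\theta,x)+O(e^{-y}n^{-1/2}).
$$
It remains to let $\varkappa_\pm\to\varkappa(f)$. This limit is uniform, since
$\Phi$ is $1$-Lipschitz in $x$ and tends to zero uniformly in $\theta$ as
$x\to\infty$.
\end{proof}

Taking $f=f_\infty$ and recalling Lemmas~\ref{lem:positive} and \ref{lem:wave},
we obtain the claims about $D(\theta)$ and \eqref{eq:main1}.

\begin{remark}
So far (A1) has been used only through parts (i)--(iii) of
Lemma~\ref{lem:spectral}. These also hold for a non-lattice walk with $d=1$, so
the argument gives another proof of \eqref{eq:aidekon} under (A2).
\hfill$\diamond$
\end{remark}

\subsection{Proof of \eqref{eq:main2} and of Theorem~\ref{thm:process}.}
Every $f\in\K$ on $\R^d$ can be written as $f_1(t_0\,\cdot)$, where $f_1\in\K$
vanishes on the unit ball. Put $\varkappa(f):=t_0^\alpha\varkappa(f_1)$. Then
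Lemma~\ref{lem:inner} says that, locally uniformly in $t>0$,
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\sum_{|v|=n}f(t\gamma_nG_v\theta)\Big)
\to\E\exp\big(-\varkappa(f)t^\alpha D(\theta)\big).
\end{equation}
By Lemma~\ref{lem:reflection}, $\varkappa(\eps f)\le C_f\eps^{1/20}\to0$ as
$\eps\to0$. So the sums in \eqref{eq:laplace} are tight. Since
$\|G\|\le\sqrt d\max_j|G\mathbf e_j|$, it follows that
\begin{equation}\label{eq:count}
N_n(a):=\#\{v:|v|=n,\ \gamma_n\|G_v\|>a\}\quad\text{is tight for every }a>0.
\end{equation}

We reduce matrices to vectors by discarding all but the largest singular value
in a fixed generation $k$. Let $s_2(G)$ be the second singular value of $G$. For
$|b|=k$ choose, measurably, unit vectors $\theta_b$ and $\omega_b$ such that
$G_b':=\|G_b\|\theta_b\omega_b^{\mathsf T}$ satisfies $\|G_b-G_b'\|=s_2(G_b)$.
If $v$ is a descendant of $b$, write $G_v=H_vG_b$, and set
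$$
G_v^{(k)}:=H_vG_b',\qquad
\Delta_{n,k}:=\gamma_n\max_{|v|=n}\|G_v-G_v^{(k)}\|.
$$
In this subsection an empty maximum of norms is zero. Given the first $k$
generations, the families $(H_v)$ attached to different particles $b$ are
independent copies of the original process.

\begin{lemma}\label{lem:rank}
For every $\eps>0$,
$\ \lim_{k\to\infty}\limsup_{n\to\infty}\pr(\Delta_{n,k}>\eps)=0$.
\end{lemma}

\begin{proof}
Let $0<s<\alpha$. By \eqref{eq:tail}, $\Phi(\theta,x)\le C_se^{-sx/\alpha}$ for
all $x$. Condition on the first $k$ generations, and apply \eqref{eq:main1} to
each subtree and each basis vector. Since $\gamma_n/\gamma_{n-k}\to1$ and
$s_2(G)^2\le\|\wedge^2G\|$, Fatou's lemma gives
$$
\limsup_{n\to\infty}\pr(\Delta_{n,k}>\eps)\le C_s\eps^{-s}\chi_k(s),
\qquad\chi_k(s):=\E\sum_{|b|=k}\|\wedge^2G_b\|^{s/2}.
$$
The function $\chi_k(s)$ is submultiplicative in $k$ and continuous in $s$ near
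$\alpha$. It therefore suffices to find one $k$ with $\chi_k(\alpha)<1$.

Average Lemma~\ref{lem:spectral}(iv) over a uniformly distributed orthonormal
pair $(\theta,\theta')$. For every matrix $G$, with probability at least $c>0$
the pair is so close to the first two right singular vectors of $G$ that
$|G\theta|\ge\|G\|/2$ and $|G\theta\wedge G\theta'|\ge\|\wedge^2G\|/2$. In that
case $\rho(G\theta,G\theta')\ge s_2(G)/(2\|G\|)$. As $\beta\le\alpha/2$, we
conclude that
\[
\chi_k(\alpha)\le\E\sum_{|b|=k}\|G_b\|^\alpha
\Big(\frac{s_2(G_b)}{\|G_b\|}\Big)^\beta\le C\varrho^k.\qedhere
\]
\end{proof}

We now prove \eqref{eq:main2}. Put $Z_n:=\gamma_n\max_{|v|=n}\|G_v\|$, and
define $Z_{n,k}$ in the same way from the matrices $G_v^{(k)}$. Since
$\|G_v^{(k)}\|=\|G_b\|\,|H_v\theta_b|$, \eqref{eq:main1} shows that, as
$n\to\infty$,
$$
Z_{n,k}\to(\varkappa D_k^*/W)^{1/\alpha}\quad\text{in law},\qquad
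D_k^*:=\sum_{|b|=k}\|G_b\|^\alpha D^{(b)}(\theta_b),
$$
where $W$ is an independent standard exponential variable.

We have $|Z_n-Z_{n,k}|\le\Delta_{n,k}$. By Lemma~\ref{lem:rank}, the laws of
$Z_n$ form a Cauchy sequence in the Prokhorov metric. So $Z_n$ converges in law
to a finite variable $Z$, and $\varkappa D_k^*/W\to Z^\alpha$ in law as
$k\to\infty$. In particular $(D_k^*)$ is tight. If $D^*$ is a subsequential
limit, then $Z^\alpha$ has the law of $\varkappa D^*/W$, which is
\eqref{eq:main2}. Finally, $Z_n$ dominates $\gamma_n\max_{|v|=n}|G_v\theta|$ and
vanishes when generation $n$ is empty. Hence
$\pr(D(\theta)>0)\le\pr(D^*>0)\le\pr(\mathcal S)$, and Theorem~\ref{thm:max} is
proved.

We turn to Theorem~\ref{thm:process}. Let $F\in\K$ be a function of matrices
which vanishes on the ball of radius $2a$. The functions
$p\mapsto F(p\,\omega_b^{\mathsf T})$ belong to $\K$. By conditioning on the
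first $k$ generations and using \eqref{eq:laplace}, we see that
$\E\exp(-\sum_{|v|=n}F(\gamma_nG_v^{(k)}))$ has a limit for every fixed $k$. On
the event $\{\Delta_{n,k}\le a\}$,
$$
\Big|\int F\,d\cE_n-\sum_{|v|=n}F(\gamma_nG_v^{(k)})\Big|\le C_F\Delta_{n,k}N_n(a).
$$
By \eqref{eq:count} and Lemma~\ref{lem:rank}, $\E\exp(-\int F\,d\cE_n)$
converges too.

The class $\K$ is a convex cone, and the integrals are tight by
\eqref{eq:count}. Hence $(\int F_1\,d\cE_n,\int F_2\,d\cE_n)$ converges in law
for all $F_1,F_2\in\K$. Every even Lipschitz function with compact support away
from the origin is a difference $F_1-F_2$ of this kind: take
$F_2(G)=K\min((\|G\|-a)^+,K)$ with $a$ small and $K$ large. The sequence
$(\cE_n)$ is vaguely tight by \eqref{eq:count}, and such functions determine the
law of any limit point. Thus $\cE_n$ converges in law to a point process $\cE$.

The matrices $G_v^{(k)}$ have rank one, so
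$\gamma_n\max_{|v|=n}s_2(G_v)\le\Delta_{n,k}$. By Lemma~\ref{lem:rank}, the
left-hand side tends to zero in probability. Therefore the atoms of $\cE$ have
rank one. As $(Z_n)$ is tight, the convergence extends to even, bounded,
continuous test functions which vanish near the origin. Applying this to
$B\mapsto f(tB\theta)$ and using \eqref{eq:laplace}, we obtain \eqref{eq:main3}.

\end{document}
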